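\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\begin{document}

\title{Additive decompositions of smooth numbers\\ beyond the square-root barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
S\'ark\"ozy conjectured that, for $0<\theta<1$, the integers $n$ having no prime factor above $n^\theta$ are not asymptotically a sumset. Elsholtz and Harper proved the ternary form of this for small $\theta$. We prove the ternary form for all $\theta\le 1/2+\delta$, where $\delta>0$ is an absolute constant. In fact $n^\theta$ may be replaced by any non-decreasing function between $2$ and $n^{1/2+\delta}$. The main tool is a theorem that finds prime factors of sums $a+b$ beyond the range of the large sieve.
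\end{abstract}

\section{Introduction}

The following notion goes back to Ostmann \cite{Os}.

\begin{definition}
For sets of positive integers, write $\cS\sim\cA+\cB$ if $\cS$ and $\cA+\cB=\{a+b:a\in\cA,\ b\in\cB\}$ differ in only finitely many elements. This is an \emph{asymptotic additive decomposition} of $\cS$ if each summand has at least two elements. \emph{Ternary} decompositions $\cS\sim\cA+\cB+\cC$ are defined in the same way.
\end{definition}

We write $\cA(x)$ for the number of elements of $\cA$ up to $x$. Sets defined by restrictions on prime factors are usually expected to have no decomposition. The standard approach sieves one summand by the forbidden primes, and so needs a supply of such primes below $\sqrt x$. Our purpose is to treat sets of smooth numbers for which there are none.

The best known problem of this type is Ostmann's conjecture on the primes. Its ternary form was proved by Elsholtz \cite{El}. Green and Harper \cite{GH} reduced the binary form to an inverse conjecture for the large sieve, and a proof of the binary form was recently announced in \cite{OAI}. For recent work on thin sets such as the squares, see Hu and Yip \cite{HY}.

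\begin{definition}
Let $P^+(n)$ be the largest prime factor of $n$, and call $n$ \emph{$y$-smooth} if $P^+(n)\le y$. For a function $f$, put $\cS_f=\{n:P^+(n)\le f(n)\}$.
\end{definition}

\begin{conjecture}[S\'ark\"ozy \cite{Sa}]\label{conj}
If $f(n)=n^\theta$ with $0<\theta<1$, then $\cS_f$ has no asymptotic additive decomposition. In particular it has no ternary one.
\end{conjecture}

Elsholtz and Harper \cite{EH} considered increasing $f$ with
\[
\log^Dn\le f(n)\le n^\kappa,\qquad f(2n)\le f(n)\Big(1+\frac{100\log f(n)}{\log n}\Big),
\]
where $D$ is a large and $\kappa$ a small constant. They showed that the summands of any decomposition of $\cS_f$ have $O(\sqrt x\log^4x)$ elements up to $x$, and deduced that there is no ternary decomposition. Gy\H{o}ry, Hajdu and S\'ark\"ozy \cite{GHS1,GHS2} used $S$-unit equations to exclude decompositions when $f(n)$ is at most a small multiple of $\log n$. They also showed that decompositions do exist when $n/2<f(n)<n$.

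\section{Announcement of results}

\subsection{Smooth numbers up to and beyond the exponent $1/2$}

\begin{theorem}\label{main}
There is an absolute constant $\delta>0$ with the following property. Let $f$ be non-decreasing, with $2\le f(n)\le n^{1/2+\delta}$ for large $n$. If $\cS_f\sim\cA+\cB$ is an asymptotic additive decomposition, then for all large $x$
\[
x^{3/8}\ll_f\cA(x),\ \cB(x)\le x^{5/8}.
\]
\end{theorem}

\begin{corollary}\label{ternary}
For every such $f$, the set $\cS_f$ has no ternary decomposition. In particular, the ternary form of Conjecture \ref{conj} holds for all $0<\theta\le1/2+\delta$.
\end{corollary}

Thus the exponent $\kappa$ in \cite[Corollary 2.2]{EH} may be taken larger than $1/2$, and both the lower bound $\log^Dn$ and the regularity condition may be dropped. (Where it applies, the counting bound of \cite{EH} is sharper than ours.)

We describe the argument for $f(n)=n^\theta$ with $\theta\ge1/2$. A decomposition only guarantees $\cA(x)\cB(x)\gg x$, and sieving by primes above $\sqrt x$ does not contradict this. We therefore pair the elements of $\cB$ up to $x$ with the elements of $\cA$ up to a slightly larger $X$. If $\cA$ grows like a power, this gives $x^{1+\varepsilon}$ pairs. Chebyshev's method then shows that a fixed proportion of the sums $a+b$ have a prime factor in a narrow window around $\sqrt X$. On the other hand, sums of Kloosterman sums show that the sifted divisors of $a+b$ are spread evenly over a much wider window. This is a contradiction provided $a+b$ has boundedly many sifted divisors on average.

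This outline follows Hooley \cite{Ho} and Deshouillers and Iwaniec \cite{DI} on $P^+(n^2+1)$. Fouvry \cite{Fo} applied the method to $ab+1$ for dense sets, and large prime factors of $a+b$ for dense sets were studied by S\'ark\"ozy and Stewart \cite{SS}. The new difficulty is that our sets are sparse and may be badly distributed to small moduli, so no main term can be evaluated. Comparing two windows cancels the main terms, and a large deviation estimate (Lemma \ref{tail}) bounds the number of sifted divisors. Summands that grow slowly, or are finite, need separate arguments.

\subsection{Limitations}

We do not prove the binary form of Conjecture \ref{conj}, and our $\delta$, which we have not computed, is very small. For balanced summands the method meets a real obstruction in the identity $u^2-v^2=(u-v)(u+v)$; see the example after Theorem \ref{general}.

\section{Some background results}

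The symbols $\PP$ and $\E$ refer to independent, uniformly chosen elements of the finite sets under discussion, and $\M$ is the mean value of a periodic function on $\Z$. We write $e(t)=e^{2\pi it}$, $\tau$ for the divisor function, $\omega(n)$ for the number of distinct prime factors, $c_q(n)$ for the Ramanujan sum and $S(m,n;c)$ for the Kloosterman sum.

\subsection{The large and larger sieves}

For a finite non-empty set $C\subset\Z$ put
\[
\Delta(C;d)=\sum_{s\bmod d}\Big(\PP(c\equiv s\bmod d)-\frac1d\Big)^2=\PP(d\mid c-c')-\frac1d .
\]
By the Cauchy--Schwarz inequality, for $a\in A$ and $b\in B$,
\begin{equation}\label{cs}
|\PP(d\mid a+b)-1/d|\le\sqrt{\Delta(A;d)\Delta(B;d)} .
\end{equation}

\begin{lemma}[Large sieve, see \cite{Mo}]\label{large}
Let $I$ be an interval of length $N$. If $F$ is a linear combination of functions $e(rn/q)$ with $q\le Q$, then
$\sum_{n\in I}|F(n)|^2\le(N+Q^2)\,\M|F|^2$. Dually, for $C\subset I$,
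\[
\sum_{p\le Q}p\,\Delta(C;p)\le\sum_{q\le Q}\ \sum_{\substack{r\bmod q\\(r,q)=1}}|\E\,e(rc/q)|^2\le\frac{N+Q^2}{\#C}.
\]
\end{lemma}

\begin{lemma}[Larger sieve, after Gallagher \cite{Ga}]\label{larger}
If $C$ lies in an interval of length $X\ge1$ and $\mathcal D$ is a finite set of prime powers, then
\[
\sum_{d\in\mathcal D}\Lambda(d)\PP(d\mid c-c')\le\log X+\frac1{\#C}\sum_{d\in\mathcal D}\Lambda(d).
\]
If $X$ is large and $\mathcal D$ consists of the $p^j\le2X$ with $p\le\#C/\log X$, then
\[
\sum_{d\in\mathcal D}\Lambda(d)\Delta(C;d)\le\log(X/\#C)+O(\log\log X).
\]
\end{lemma}

\begin{proof}
For $c\ne c'$ we have $\sum_{d\mid c-c'}\Lambda(d)\le\log X$. For the second bound, subtract $\sum_{d\in\mathcal D}\Lambda(d)/d$ and use Mertens' estimate.
\end{proof}

\subsection{Kloosterman sums}

\begin{lemma}[Duke, Friedlander and Iwaniec \cite{DFI}]\label{dfi}
For an integer $k\ne0$ and arbitrary coefficients supported on $(M,2M]$ and $(N,2N]$,
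\[
\sum_{(m,n)=1}\alpha_m\beta_n\,e(k\overline m/n)\ll_\varepsilon\|\alpha\|_2\|\beta\|_2(|k|+MN)^{3/8}(M+N)^{11/48+\varepsilon}.
\]
\end{lemma}

\begin{lemma}\label{kuz}
Let $C,Z\ge2$. Let $r,s\le Z$ be coprime with $r$ squarefree, and let $k,n$ be integers with $0<|kn|\le ZC^2$. Let $V$ be smooth and supported in $[C,2C]$, with $|V^{(i)}|\le(Z/C)^i$ for $i\le2$. Then
\[
\sum_{(c,r)=1}S(k\overline r,n;sc)V(c)\ll_\varepsilon Z^{O(1)}C^{39/32+\varepsilon}.
\]
\end{lemma}

\begin{proof}
This is a standard consequence of the Kuznetsov formula and the Kim--Sarnak exponent $7/64$ \cite{Kim}. We quote the ingredients from \cite{To}.

By twisted multiplicativity $S(kr,n;rsc)=c_r(n)S(k\overline r,n;sc)$, and $|c_r(n)|\ge1$. After M\"obius inversion it suffices to bound $\sum_{q\mid c}S(kr,n;c)V(c/rs)$ for $q\le Z^3$. Apply the Kuznetsov formula for $\Gamma_0(q)$ at the cusp $\infty$ \cite[Theorem 2.3]{To}. Once a factor $rsC$ is taken out, the test function is supported at size $Y=\sqrt{|krn|}/(rsC)\le Z$, and its $i$th derivative is $O((Z/Y)^i)$ for $i\le 2$. By \cite[Lemma 2.4]{To} its transforms at spectral parameter or weight $t$, exceptional or not, are
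\[
\ll Z^{O(1)}(1+Y^{-7/32})(1+|t|)^{-5/2}.
\]
By \cite[Lemma 2.8]{To}, the squares of the normalised $m$th Fourier coefficients with $|t|\le T$ have total $O((q|m|T)^\varepsilon T^2|m|^{7/32})$ in each part of the spectrum. Cauchy--Schwarz on dyadic ranges of $t$ gives the bound $Z^{O(1)}C^{1+\varepsilon}(1+Y^{-7/32})|kn|^{7/64}$, which suffices.
\end{proof}

\subsection{Facts about smooth numbers}

The number $\Psi(x,x^{1/u})$ of $x^{1/u}$-smooth integers up to $x$ is $(\varrho(u)+o(1))x$, uniformly for bounded $u$. The Dickman function $\varrho$ is positive, non-increasing and log-concave on $[1,\infty)$ \cite[Lemma 1]{Hi}. It equals $1-\log u$ on $[1,2]$, and $\varrho(2.5)>0.13$, $\varrho(3)>0.048$. The next lemma is the case of \cite[Theorem 1.4]{Te} that concerns smooth numbers.

\begin{lemma}[Ter\"av\"ainen]\label{tera}
Fix $0<\theta<1$ and $h\ne0$, and let $s$ be the indicator function of the $x^\theta$-smooth numbers. As $x\to\infty$,
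\[
\frac1{\log\log x}\sum_{x/\log x\le n\le x}\frac{s(n)s(n+h)}n\to\varrho(1/\theta)^2 .
\]
\end{lemma}

\subsection{Ruzsa's inequality}

As in \cite{Sa2} and \cite{EH}, we pass from two summands to three with the following result.

\begin{lemma}[Ruzsa \cite{Ru}]\label{ruzsa}
Finite sets of integers satisfy
\[
\#(A+B+C)^2\le\#(A+B)\,\#(A+C)\,\#(B+C).
\]
\end{lemma}

\section{The general machinery}

\subsection{A theorem on large prime factors of sums}

\begin{theorem}\label{general}
Fix $\alpha>0$, then $\eta>0$ sufficiently small in terms of $\alpha$, and then any $\varepsilon>0$. Let $X$ be large and put $x=X^{1-\eta}$. Suppose that $A\subset[x,X]$ and $B\subset[0,x]$ are sets of integers with
\[
\#A\ge X^\alpha,\qquad\#B\ge X^{0.62},\qquad\#A\,\#B\ge xX^\varepsilon .
\]
Then $P^+(a+b)>X^{1/2+\eta}$ for some $a\in A$ and $b\in B$.
\end{theorem}

The product $\#A\,\#B$ may be less than $X$, so the prime we find can exceed $\sqrt{\#A\,\#B}$ by a power of $X$. It will be important that $\eta$ does not depend on $\varepsilon$.

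The exponent $0.62$ cannot be replaced by any number below $1/2$. Indeed, the sets $A=\{u^2-\lfloor x\rfloor:2x\le u^2\le X\}$ and $B=\{\lfloor x\rfloor-v^2:v^2\le x\}$ have $\#A\,\#B\gg xX^{\eta/2}$, and all their sums are $2\sqrt X$-smooth.

\subsection{Reduction of Theorem \ref{general} to three propositions}

Throughout this section $X$ is large, $x=X^{1-\eta}$ and $\eta\le10^{-4}$.

\begin{proposition}\label{cheb}
Let $A\subset[x,X]$ and $B\subset[0,x]$ satisfy $X^\alpha\le\#A\le\sqrt x$, $\#B\ge X^{0.619}$ and $\#A\,\#B\ge xX^\varepsilon$, with $\alpha,\varepsilon>0$ fixed. Then
\[
\PP\big(P^+(a+b)>\sqrt x\big)\ge1/100 .
\]
\end{proposition}

By a \emph{sieve weight of level $X^\lambda$} we mean a non-negative function $\nu(d)=\sum_{\ell\mid d}\kappa_\ell$, where $\kappa_1=1$, $|\kappa_\ell|\le1$, and $\kappa_\ell=0$ unless $\ell\le X^\lambda$ is squarefree.

\begin{proposition}\label{window}
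There is an absolute constant $0<\lambda<1/100$ such that the following holds when $\eta\le\lambda$. Let $\nu$ be a sieve weight of level $X^\lambda$. Let $\psi$ be a fixed smooth real function supported in $[1/2-\lambda,1/2+\lambda]$ with $\int\psi=0$, and put
\[
\phi(n)=\sum_{d\mid n}\nu(d)\,\psi\Big(\frac{\log d}{\log X}\Big).
\]
If $1\le g\le X^{0.39}$, $L=x/g$, $A\subset[L,2X/g]$ and $B\subset[0,L]$, then
\[
|\E\,\phi(a+b)|^2\ll\frac{LX^{o(1)}}{\#A\,\#B}+\frac{X^{0.615}}{\#B}.
\]
\end{proposition}

\begin{proposition}\label{weight}
Given $\alpha,\lambda>0$, there are a constant $K=K(\alpha,\lambda)$ and, for each large $X$, a sieve weight $\nu$ of level $X^\lambda$ with the following property. Let $\sigma>0$, let $X$ be large in terms of $\alpha,\lambda,\sigma$, and let $A\subset[1,2X]$ have at least $X^\alpha$ elements. Then all but at most $X^{0.6}$ of the integers $n\in[0,X]$ for which
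\begin{equation}\label{spread}
\PP_{a\in A}(q\mid a+n)\le q^{-\sigma}\quad\text{for every }q\ge1
\end{equation}
satisfy $\E_{a\in A}\sum_{d\mid a+n}\nu(d)\le K$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{general}]
Suppose that every $a+b$ is $X^{1/2+\eta}$-smooth. We may assume that $\alpha,\varepsilon\le1/10$ and, after discarding elements, that $\#A\le\sqrt x$. Put $\sigma=\min(\alpha,\varepsilon)/10$.

Among all residue classes to moduli $q_0\le X^3$, choose one that maximises $q_0^\sigma\#A_1$, where $A_1$ is the part of $A$ in the class. Then $\#A_1\ge X^{-3\sigma}\#A\ge X^{\alpha/2}$, which forces $q_0\le X$. By maximality, for $q\le2X$ no class modulo $qq_0$ contains more than $q^{-\sigma}\#A_1$ elements of $A$.

For $a\in A_1$, the divisor $(a+b,q_0)$ depends only on $b$. Let $g$ be its most frequent value, taken on $B_1\subset B$. Then $\#B_1\ge\#B/\tau(q_0)=X^{-o(1)}\#B$. The elements of $B_1$ are congruent modulo $g$, so $g\le X^{0.39}$. With $b_0=\min B_1$, put
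\[
A^*=\{(a+b_0)/g:a\in A_1\},\qquad B^*=\{(b-b_0)/g:b\in B_1\}.
\]
Let $b\in B_1$, and suppose that $gq\mid a+b$ for some $a\in A_1$. Then $q\le 2X$ and $(q,q_0/g)=1$, so all such $a$ lie in one class modulo $qq_0$. Hence every $n\in B^*$ satisfies \eqref{spread} with respect to $A^*$.

Take $\lambda$ from Proposition \ref{window}, and $\nu$ and $K=K(\alpha/2,\lambda)$ from Proposition \ref{weight}. Delete the exceptional $n$ from $B^*$, and the corresponding $b$ from $B_1$. We still have $\#B_1\ge X^{0.619}$ and $\#A_1\#B_1\ge xX^{\varepsilon/2}$. By Proposition \ref{cheb}, at least $1/100$ of the pairs in $A_1\times B_1$ have a sum with a prime factor in $(\sqrt x,X^{1/2+\eta}]$. Such a prime exceeds $g$, so it divides $(a+b)/g$.

Choose a smooth $\psi_0$ with $\one_{[-1,1]}\le\psi_0\le\one_{[-2,2]}$, assume that $2\eta\le\lambda$, and let
\[
\psi(t)=\psi_0\Big(\frac{t-1/2}\eta\Big)-\frac{2\eta}\lambda\,\psi_0\Big(\frac{2t-1}\lambda\Big).
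\]
Then $\int\psi=0$. Since $\nu\ge0$ and $\nu(p)=1$ for $p>\sqrt x$, the average of $\phi(a+n)$ over $A^*\times B^*$ is at least $1/100-2\eta K/\lambda$. By Proposition \ref{window} this average is $o(1)$. That is impossible if $\eta<\lambda/(200K)$.
\end{proof}

\subsection{Proofs of the propositions}

\begin{proof}[Proof of Proposition \ref{cheb}]
Put $k_0=\#A/\log X$. We have
\[
(1-\eta)\log X\le\E\log(a+b)=\sum_{d\le2X}\Lambda(d)\PP(d\mid a+b),
\]
and we split the sum into four parts.

First take the powers of primes $p\le k_0$. Write $\#B=X^\beta$, so that $X/\#A\le X^{\beta+\eta}$. By \eqref{cs} and Lemma \ref{larger}, replacing $\PP(d\mid a+b)$ by $1/d$ causes an error of at most
\[
\big(\sqrt{(\beta+\eta)(1-\beta)}+o(1)\big)\log X\le0.486\log X .
\]
Next take the primes $k_0<p\le\sqrt x$. By Lemma \ref{large}, the same replacement costs at most
\[
\Big(\sum_{k_0<p\le\sqrt x}\frac{\log^2p}p\PP(p\mid a-a')\Big)^{1/2}\Big(\sum_{p\le\sqrt x}p\,\Delta(B;p)\Big)^{1/2}
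\ll\Big(\frac{\log^3X}{\#A}\cdot\frac x{\#B}\Big)^{1/2}=o(1).
\]
The main terms from these two parts total at most $\frac12\log X+O(1)$.

The higher powers of primes $p>k_0$ contribute at most
\[
\frac{\log 2X}{\#B}\sum_{k_0<p\le\sqrt{2X}}\Big(\frac x{p^2}+1\Big)=o(1).
\]
Finally, the primes $p>\sqrt x$ contribute at most $\PP(P^+(a+b)>\sqrt x)\log2X$. The result follows because $1-\eta-0.986>0.013$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{window}]
Put $Z=X^\lambda$, $M=X^{1/2}/g$ and $\Phi(t)=\psi(\log t/\log X)$. Implied constants in exponents of $Z$ are absolute. Choose a smooth $W$ with $\one_{[0,1]}\le W\le\one_{[-1/2,2]}$. By Cauchy--Schwarz,
\[
|\E\,\phi(a+b)|^2\le\frac1{(\#A)^2\#B}\sum_{a,a'\in A}\sum_nW(n/L)\phi(n+a)\phi(n+a').
\]
Since $\phi(n)\ll\tau(n)^2$, the terms $a=a'$ are acceptable. Now let $h=a-a'\ne0$. We have $\phi(n)=\sum_\ell\kappa_\ell\sum_{m:\,\ell m\mid n}\Phi(n/m)$. As $39/64<0.615$ and $\lambda$ may be taken small, it suffices to prove, for squarefree $\ell,\ell'\le Z$, that
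\begin{equation}\label{corr}
\sum_{m,m'}\ \sum_{\substack{n\equiv-a\bmod\ell m\\ n\equiv-a'\bmod\ell'm'}}F(n)\ll X^{39/64}Z^{O(1)},
\end{equation}
where
\[
F(t)=W\Big(\frac tL\Big)\Phi\Big(\frac{t+a}m\Big)\Phi\Big(\frac{t+a'}{m'}\Big).
\]
On the support of $F$ we have $L/2\le t+a,\,t+a'\le4X/g$. Hence $M/(2Z^2)\le m,m'\le4MZ$ and $F^{(i)}\ll_iL^{-i}$.

Write $\ell m=Du$ and $\ell'm'=Dv$ with $(u,v)=1$. The inner sum in \eqref{corr} vanishes unless $D\mid h$. In that case Poisson summation evaluates it as
\begin{equation}\label{poisson}
\frac1{Duv}\sum_{j\in\Z}e\Big(\frac{j(h/D)\overline u}v\Big)\int F(t)\,e\Big(-\frac{j(t+a)}{Duv}\Big)dt .
\end{equation}

\emph{The term $j=0$.} Since $D\one_{D\mid h}=\sum_{q\mid D}c_q(h)$, this contributes
\[
\int W(t/L)\sum_qc_q(h)G_q(t)G'_q(t)\,dt,\qquad G_q(t)=\sum_{m:\,q\mid\ell m}\frac{\Phi((t+a)/m)}{\ell m},
\]
where $G'_q$ is defined with $a'$ and $\ell'$. The variable $m$ runs over the multiples of $q/(q,\ell)$, so $G_q\ll(\log X)/q$. If $q\le M/Z^3$, Poisson summation replaces the sum by an integral with error $O(X^{-10})$, and the integral vanishes because $\int\psi=0$. So the contribution is
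\[
\ll1+L\log^2X\sum_{q>M/Z^3}\frac{(q,h)}{q^2}\ll\frac{LZ^3\tau(h)\log^2X}M\ll X^{1/2}Z^4 .
\]

\emph{The terms $j\ne0$.} We have $Duv/L\le16Z^5/(Dg)$. By partial integration we may therefore restrict \eqref{poisson} to $|j|\le16Z^6/(Dg)$, and so $|j|,D,g\le16Z^6$. Fix $j$ and $D$, and put
\[
k=jh/D,\qquad r=\ell/(\ell,D),\qquad s=\ell'/(\ell',D).
\]
The remaining variables are $u=rm_1$ and $v=sc$, subject only to $(rm_1,sc)=1$. Both $m_1$ and $c$ lie within a factor $Z^{O(1)}$ of $X^{1/2}$. After a smooth dyadic partition we are left with sums
\[
\sum_{(rm_1,sc)=1}V(m_1,c)\,e\Big(\frac{k\overline{rm_1}}{sc}\Big),\qquad
m_1^ic^{i'}\partial_{m_1}^i\partial_c^{i'}V\ll_{i,i'}Z^{O(1+i+i')}.
\]
The derivative bounds hold because $j(t+a)/(Duv)\ll Z^{O(1)}$. We may assume $(r,s)=1$. By Poisson summation in $m_1$, such a sum equals
\[
\sum_{n\in\Z}\ \sum_{(c,r)=1}S(k\overline r,n;sc)\,\frac1{sc}\int V(t,c)\,e\Big(-\frac{nt}{sc}\Big)dt ,
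\]
and we may restrict to $|n|\le Z^{O(1)}$. For $n=0$ the Kloosterman sum is at most $(k,sc)$ in absolute value, giving $O(X^{1/2}Z^{O(1)})$ in total. Each $n\ne0$ gives $O(X^{39/64}Z^{O(1)})$, by Lemma \ref{kuz} with a fixed power of $Z$ in place of $Z$. This proves \eqref{corr}.
\end{proof}

A sieve weight can be very large on integers having many prime factors of similar size. For Proposition \ref{weight} we must show that few of the numbers $a+n$ are of this kind.

\begin{lemma}\label{tail}
Let $A\subset[1,2X]$ have at least $X^\alpha$ elements, with $X$ large in terms of $\alpha$ and $\sigma$. Let $w\ge\sqrt{\log X}$, and suppose that $u=\log X/\log w$ is large in terms of $\alpha$ alone. Let $\cP$ be the set of primes in $(w,w^{1.1}]$, and let $t\ge u/\log^2u$ be an integer. Then all but at most $X^{0.57}$ of the $n\in[0,X]$ satisfying \eqref{spread} have
\[
\PP(a+n\text{ is divisible by at least }t\text{ primes of }\cP)\le\exp(-t\sqrt{\log t}).
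\]
\end{lemma}

\begin{proof}
We may assume $w^t\le3X$, so that $t\le2u$. Note also that $u\le w^2$. Put
\[
c=\min(\alpha,1)/1000,\qquad h=\lfloor ct\rfloor,\qquad T=t^{1-c},\qquad\xi=u^{-2c}.
\]
A \emph{cell} is a set $C=\{a\in A:a\equiv s\bmod d\}$, where $d$ is a product of fewer than $h$ distinct primes of $\cP$. There are at most $w^{2.2h}\le w^{3ct}\le(3X)^{3c}$ cells. Call $C$ \emph{large} if $\#C\ge w^{1.1}$. For a large cell, let $\gamma_p(r)$ be the proportion of its elements in the class $r\bmod p$. A non-zero difference has at most $u+1$ prime factors in $\cP$, so
\begin{equation}\label{cell}
\sum_{p\in\cP}\sum_{r\bmod p}\gamma_p(r)^2\le u+1+\frac{\#\cP}{\#C}\le2u .
\end{equation}
Call the class $r\bmod p$ \emph{popular} for $C$ if $\gamma_p(r)>\xi$. We discard two sets of $n$, and then prove the bound for the rest.

\emph{Step 1: unpopular classes.} Fix a large cell. Let $f_p(n)=\gamma_p(-n)$ if the class $-n\bmod p$ is unpopular, and $f_p(n)=0$ otherwise. We claim that
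\begin{equation}\label{unpop}
\sum_{p\in\cP}f_p(n)\le T
\end{equation}
for all but $4X^{0.553}$ integers $n\in[0,X]$.

Put $g_p=f_p-\M f_p$. Then $|g_p|\le\xi$ and $\sum_p\M f_p\le\sum_p1/p\le1$, and \eqref{cell} gives $\sum_p\M g_p^2\le2u/w$. If \eqref{unpop} fails, then $F=\sum_pg_p(n)\ge T/2$ and $\sum_p|g_p(n)|\le2F$.

Distribute the primes of $\cP$ independently and uniformly among $j=\lfloor u/2.2\rfloor$ groups. The sum $F_i(n)$ of $g_p(n)$ over the $i$th group has mean $F/j$ and variance at most $2\xi F/j$. By Bernstein's inequality, the probability that it is below $F/(2j)$ is at most $\exp(-T/(36j\xi))$. This is less than $1/(2j)$, because $T/(j\xi)\ge u^c/\log^2u$. So for some distribution, at least half of the $n$ violating \eqref{unpop} have
\[
G(n):=F_1(n)\cdots F_j(n)\ge(T/4j)^j .
\]
The frequencies of $G$ have denominators at most $w^{1.1j}\le\sqrt X$. By the Chinese Remainder Theorem, $\M G^2=\prod_i\M F_i^2\le(2u/(jw))^j$. Lemma \ref{large} now bounds the number of violating $n$ by
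\[
4X\Big(\frac{32uj}{wT^2}\Big)^j\le4X\Big(\frac{u^{3c}}w\Big)^j\le4Xw^{-0.45(1-6c)u}\le4X^{0.553},
\]
as claimed. We discard these $n$ for every large cell, at most $X^{0.56}$ in all.

\emph{Step 2: popular classes.} A \emph{system} is a set of $t'=\lceil t/2\rceil$ classes, to distinct prime moduli, that are popular for one and the same large cell. By \eqref{cell} such a cell has at most $2u^{1+4c}$ popular classes. Hence the number of systems is at most
\[
w^{3ct}(2eu^{1+4c}/t')^{t'}\le w^{3ct}u^{5ct'}\le w^{9ct}.
\]
Say that a system \emph{contains} $-n$ if all its classes do. Given $n$, select systems containing $-n$ one at a time, each involving at least $t/4$ primes not involved before. Stop when this is impossible, or when at least $u/2$ primes have been involved.

In the latter case we have selected at most $2u/t+1\le4u/t$ systems, and they determine $n$ to a modulus of size at least $\sqrt X$. So this case occurs for $O(w^{36cu}\sqrt X)=O(X^{0.54})$ values of $n$, which we discard. For every other $n$ we obtain a set $\Pi$ of fewer than $u/2$ primes such that each system containing $-n$ involves at least $t/4$ primes of $\Pi$.

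\emph{Step 3: the remaining $n$.} Suppose that $n$ satisfies \eqref{spread} and has not been discarded. We divide the $a$ for which $a+n$ has at least $t$ prime factors in $\cP$ into three types.

(i) At least $t''=\lceil t/4\rceil$ primes of $\Pi$ divide $a+n$. By \eqref{spread}, this has probability at most
\[
\binom{\#\Pi}{t''}w^{-\sigma t''}\le(2ew^{-\sigma}\log^2u)^{t''}\le(\log X)^{-\sigma t/10}.
\]

(ii) The element $a$ lies in a cell with residue $s=-n$ that is not large. This has probability at most $w^{1.1h+1.1}/\#A\le X^{-\alpha/2}$.

(iii) Neither (i) nor (ii) holds. Call a sequence $p_1,\dots,p_h\in\cP$ \emph{admissible} if, for each $i$, the cell $-n\bmod p_1\cdots p_{i-1}$ is large and the class $-n\bmod p_i$ is unpopular for it. The primes in such a sequence are distinct, since $\xi<1$. Applying \eqref{unpop} $h$ times gives
\[
\sum_{\text{admissible}}\PP(p_1\cdots p_h\mid a+n)\le T^h .
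\]
Let $a$ be of type (iii), and take a cell with residue $-n$ that contains $a$. This cell is large. Fewer than $t'$ primes $p\mid a+n$ give a popular class $-n\bmod p$ for it, since otherwise we would have a system placing $a$ in type (i). So at least $t/2$ such primes give an unpopular class. It follows that $p_1\cdots p_h\mid a+n$ for at least $(t/2)^h$ admissible sequences. Thus type (iii) has probability at most $(2T/t)^h=(2t^{-c})^{\lfloor ct\rfloor}$.

Each of the three bounds is at most $\frac13\exp(-t\sqrt{\log t})$. For (i) and (ii) this holds for large $X$, because $t\le4\log X/\log\log X$. For (iii) it holds because $t$ is large in terms of $\alpha$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{weight}]
We use a Brun--Hooley sieve (see \cite{FH}). Let $u_i=1.1^i$ and $w_i=X^{1/u_i}$. Let $\cP_i$ be the set of primes in $(w_i,w_{i-1}]$, and let $\omega_i(d)$ count the primes of $\cP_i$ dividing $d$. Let $t_i$ be the least even integer that is at least $u_i/\log^2u_i$. We take $i_0\le i\le i_1$, where $i_0$ is large in terms of $\alpha$ and $\lambda$, and $i_1$ is the last index with $w_i\ge\sqrt{\log X}$. Put $P_0=\prod_{p\le w_{i_1}}p=X^{o(1)}$ and
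\[
\nu(d)=\sum_{\ell\mid(d,P_0)}\mu(\ell)\cdot\prod_{i_0\le i\le i_1}\nu_i(d),\qquad
\nu_i(d)=\sum_{\substack{\ell\mid d,\ \omega(\ell)\le t_i\\ p\mid\ell\Rightarrow p\in\cP_i}}\mu(\ell).
\]
Here $\nu_i(d)=1$ if $\omega_i(d)=0$, and $\nu_i(d)=\binom{\omega_i(d)-1}{t_i}\ge0$ otherwise. Since $\sum_{i\ge i_0}t_i/u_i\ll1/i_0$, the function $\nu$ is a sieve weight of level $X^\lambda$.

For $m\le3X$, the sum $\Theta(m)=\sum_{d\mid m}\nu(d)$ factors over the ranges of primes. The primes dividing $P_0$ give the factor $1$, and those above $w_{i_0-1}$ give at most $2^{u_{i_0}}$. The range $\cP_i$ gives $1$ unless $\omega_i=\omega_i(m)>t_i$, in which case we call $i$ \emph{bad}. Counted with multiplicity, $m$ has at most $2u_i$ prime factors in $\cP_i$. By the inequality of arithmetic and geometric means, a bad range therefore gives at most
\[
\prod_{p^v\|m,\ p\in\cP_i}(1+2v)\le(6u_i/\omega_i)^{\omega_i}\le(6\log^2u_i)^{\omega_i}.
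\]

Suppose that some index is bad, and let $t$ be the largest $\omega_i$ with $i$ bad. Every bad $i$ has $u_i\ll t\log^2t$ and $\omega_i\le\min(t,2u_i)$. So the bad $\omega_i$ sum to $O(t\log\log t)$, and
\[
\Theta(m)\le2^{u_{i_0}}\exp\big(O(t(\log\log t)^2)\big).
\]
Now discard the exceptions in Lemma \ref{tail} for all $i$ and all $t_i<t\le2u_i$. They number at most $X^{0.6}$. For any other $n$ satisfying \eqref{spread}, the number $m=a+n$ gives rise to a particular $t$ with probability $O(\exp(-t\sqrt{\log t})\log t)$. Hence
\[
\E\,\Theta(a+n)\ll2^{u_{i_0}}\Big(1+\sum_{t\ge10}\exp\big(-t\sqrt{\log t}+O(t(\log\log t)^2)\big)\Big).
\]
The series converges, and the bound does not involve $\sigma$.
\end{proof}

\section{Proofs of Theorem \ref{main} and Corollary \ref{ternary}, application to smooth numbers}

From now on $f$ is as in Theorem \ref{main}, extended to real arguments by $f(x)=f(\lfloor x\rfloor)$, and $\cS_f\sim\cA+\cB$ is an asymptotic additive decomposition. We shall prove four propositions.

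\begin{proposition}\label{sparse}
We have $\liminf_{n\to\infty}\log f(n)/\log n>0$.
\end{proposition}

The proof of this, in section \ref{sec:sparse}, does not use the other three. It implies that $\cS_f(x)\gg x$, so there is $c_0>0$ with
\begin{equation}\label{product}
\cA(x)\cB(x)\ge c_0x\quad\text{for large }x.
\end{equation}

\begin{proposition}\label{growth}
Let $0<\alpha\le1/10$, and let $\delta$ be small in terms of $\alpha$. If $\cB(x)>x^{5/8}$ for arbitrarily large $x$, then $\cA(x)\le x^{2\alpha}$ for all large $x$.
\end{proposition}

\begin{proposition}\label{slow}
Let $\beta>0$ be a sufficiently small absolute constant, and let $\delta\le\beta$. If $\cA(x)\le x^\beta$ for all large $x$, then $\cA$ is finite.
\end{proposition}

\begin{proposition}\label{finite}
If $\delta\le1/100$, then $\cA$ is infinite.
\end{proposition}

Take $\alpha=\beta/2$. The last three propositions show that $\cB(x)\le x^{5/8}$ for all large $x$, and by symmetry the same holds for $\cA$. Together with \eqref{product}, this proves Theorem \ref{main}.

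For Corollary \ref{ternary}, suppose that $\cS_f\sim\cA+\cB+\cC$. Theorem \ref{main} applies to each of the three ways of grouping the summands. Applying Lemma \ref{ruzsa} to the summands truncated at $x$, we obtain
\[
x^2\ll(\cA+\cB)(2x)\cdot(\cA+\cC)(2x)\cdot(\cB+\cC)(2x)\ll x^{15/8},
\]
which is false for large $x$. \qed

\begin{proof}[Proof of Proposition \ref{growth}]
Take $\eta\le10^{-4}$ as in Theorem \ref{general}, and let $\delta\le\eta/2$. Let $x$ be large with $\cB(x)>x^{5/8}$, and put $y=x^{1/2+\eta}$. No prime in $(y,2y]$ divides a sum $a+b$ with $a,b\le x$. Multiply \eqref{cs} by $p$, sum over these primes, and use Lemma \ref{large}. This gives $\cA(x)\cB(x)\ll y^2\log^2y$, so $\cA(x)\le x^{0.376}$.

Now let $x$ be any large number with $\cA(x)\le x^{0.376}$, and put $X=x^{1/(1-\eta)}$. By \eqref{product}, $\cB(x)\ge X^{0.62}$. The conclusion of Theorem \ref{general} fails for $A=\cA\cap(x,X]$ and $B=\cB\cap[0,x]$. Taking $\varepsilon=\alpha\eta$, we deduce that $\#A<X^\alpha$ or $\#A<xX^{\alpha\eta}/\cB(x)$. Hence
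\[
\cA(X)\le(1+1/c_0)\cA(x)(X/x)^\alpha+X^\alpha .
\]
In particular $\cA(X)\le X^{0.376}$, so we may iterate. Each step multiplies $\log x$ by $1/(1-\eta)$, and multiplies $1+\cA(x)/x^\alpha$ by at most $2+1/c_0$. Thus $\cA(x)\ll x^\alpha(\log x)^{O(1)}$ along the resulting sequence, and monotonicity gives the result for all large $x$.
\end{proof}

For the next two sections we choose scales at which $f$ is nearly constant. The interval $[X,X^2]$ contains $\gg\log X/\log\log X$ disjoint intervals of the form $[x/\log^2x,2x]$, and on one of them $\log f$ increases by $O(\log\log X)$. So there are $\theta\in(0,1/2+\delta]$ and a sequence of $x\to\infty$ such that $f=x^{\theta+o(1)}$ throughout $[x/\log^2x,2x]$. Along this sequence:
\begin{itemize}
\item[(S1)] every element of $\cA+\cB$ up to $2x$ is $x^{\theta+o(1)}$-smooth;
\item[(S2)] uniformly for $x/\log x\le N\le2x$, the set $\cA+\cB$ and the set of $x^\theta$-smooth numbers differ in $o(N)$ integers up to $N$.
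\end{itemize}

\section{Proof of Proposition \ref{slow}, slowly growing summands}

Suppose that $\cA$ is infinite. Let $A=\cA\cap[1,x]$ and $B=\cB\cap[1,x]$, and put $k=\#A$ and $m=k\#B/x$. Then $k\to\infty$, $k\le x^\beta$, and $m\ge\varrho(1/\theta)-o(1)$. We shall find incompatible bounds for $m$.

Form $B'$ from $B$ by deleting all $b\le x^{1-2\beta}$, and all $b$ for which some $a+b$ has squarefull part above $x^{6\beta}$. This deletes $O(x^{1-2\beta})=o(\#B)$ elements. For a set $I$ of primes put
\[
g_I(n)=\sum_{p\in I}\Big(\one_{p\mid n}-\frac1p\Big)\log p,\qquad F_I(n)=\sum_{a\in A}g_I(n+a),\qquad D(I)=\frac{\E_{b\in B'}F_I(b)}{k\log x}.
\]
Let $\theta_1=\max(\theta,1/4)$. By (S1) there is $y=x^{\theta_1+o(1)}\ge x^{1/4}$ such that all sums $a+b$ are $y$-smooth. Therefore
\begin{equation}\label{excess}
D(\{p\le y\})\ge1-\theta_1-8\beta-o(1).
\end{equation}
Put $z=k\log x$ and $Q=\sqrt x/\log x$. We bound $D$ on four ranges.

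\emph{The range $p\le z$.} By Lemma \ref{larger}, we have $\sum_{p\le z}\Delta(A;p)\log p\ll\log x$ and $\sum_{p\le z}\Delta(B';p)\log p\le(\beta+o(1))\log x$. So \eqref{cs} gives $D\ll\sqrt\beta$.

\emph{The range $z<p\le x^{1/4}$.} Let $N_p(s)$ count the $a\in A$ with $a\equiv s\bmod p$. Then $F_I(n)=\sum_{p\in I}(N_p(-n)-k/p)\log p$, and the terms are independent with mean zero under $\M$. Moreover
\[
\sum_p\log p\sum_sN_p(s)(N_p(s)-1)\le k^2\log x .
\]
If all the primes of $I$ exceed $z'\ge3$, it follows that
\begin{equation}\label{variance}
\M F_I^2\le k\sum_{p\in I}\frac{\log^2p}p+k^2\log x\,\frac{\log z'}{z'} .
\end{equation}
Since $N^4\ll N+k^2N(N-1)$ for integers $0\le N\le k$, we find in the same way that, for $I\subset(z,x^{1/4}]$,
\[
\M F_I^4\ll(\M F_I^2)^2+k\log^4x+k^4\log x\,\frac{\log^3z}z=o(k^3\log^4x).
\]
Apply Lemma \ref{large} to $F_I^2$, and then H\"older's inequality. As $\#B\gg x/k$, we get
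\begin{equation}\label{quarter}
\E_{b\in B}|F_I(b)|=o(k\log x)\qquad\text{for }I\subset(z,x^{1/4}].
\end{equation}
In particular $D=o(1)$ on this range.

\emph{The range $x^{1/4}<p\le\min(y,Q)$.} Cauchy--Schwarz, Lemma \ref{large} and \eqref{variance} give
\[
D\le\sqrt{\frac{\theta_1^2-1/16}{2m}}+o(1).
\]

\emph{The range $I=(Q,y]$.} This is empty for large $x$ unless $\theta\ge1/2$, and then $m\ge0.3$. Fix a smooth $W$ with $\one_{[1,2]}\le W\le\one_{[1/2,3]}$. For $x^{1-2\beta}\le N\le x$ consider
\[
R(a,a')=\sum_nW(n/N)g_I(n+a)g_I(n+a').
\]
We have $\sum_{p\in I}(\log p)/p\ll\beta\log x$, and $g_I(n+a)\ll\log x$ on the support. Hence $R(a,a)\ll\beta N\log^2x$.

For $a\ne a'$ we expand and use Poisson summation. The terms with $p=p'$ give $O(x^{1/2}\log^3x)$. Up to a negligible error, the others give
\[
\sum_{0<|j|\le x^{O(\beta)}}\ \sum_{p\ne p'}\log p\log p'\cdot\frac N{pp'}\widehat W\Big(\frac{jN}{pp'}\Big)e\Big(-\frac{ja}{pp'}\Big)\cdot e\Big(\frac{j(a-a')\overline p}{p'}\Big).
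\]
On dyadic ranges, the middle factor is a smooth function of $pp'=x^{1+O(\beta)}$, and Mellin inversion separates $p$ from $p'$ at a cost of $x^{O(\beta)}$. Lemma \ref{dfi} then gives $R(a,a')\ll x^{95/96+O(\beta)}$. Summing over $a$, $a'$ and dyadic $N$, we obtain $\sum_{b\in B'}F_I(b)^2\ll\beta kx\log^2x$. So $D\ll\sqrt\beta$ on this range as well.

Inserting the four bounds in \eqref{excess} yields
\[
1-\theta_1\le\sqrt{\frac{\theta_1^2-1/16}{2m}}+O(\sqrt\beta)+o(1),
\]
with an absolute implied constant. For small $\beta$ this is false if $\theta\le1/4$. If $\theta>1/4$, it shows that for large $x$
\begin{equation}\label{upper}
m\le1.05\,U(\theta),\qquad U(\theta)=\frac{\theta^2-1/16}{2(1-\theta)^2}.
\end{equation}

For a lower bound, apply \eqref{quarter} to $I=(x^{1/4-\kappa},x^{1/4}]$ with $\kappa>0$ small and fixed. By (S2),
\[
(\kappa+o(1))mx\log x=\sum_{a\in A,\,b\in B}\ \sum_{\substack{p\in I\\p\mid a+b}}\log p\ \ge\ \sum_{p\in I}\Psi(x/p,x^\theta)\log p-o(x\log x).
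\]
Letting $\kappa\to0$, we conclude that $\liminf m\ge\varrho(3/(4\theta))$. Both this bound and $U(\theta)$ increase with $\theta$, and we have the following values.
\[
\begin{array}{c|cccc}
\theta&(0.25,0.3]&[0.3,0.375]&[0.375,0.47]&[0.47,0.51]\\\hline
U(\theta)\le&0.029&0.1&0.283&0.412\\
\varrho(3/(4\theta))\ge&0.048&0.13&0.306&0.52
\end{array}
\]
In every case \eqref{upper} is contradicted. \qed

\section{Proof of Proposition \ref{finite}, finite summands}

Suppose that $\cA$ has $k$ elements, where $2\le k<\infty$. The estimate \eqref{quarter} is no longer available. We replace it by Tao's entropy decrement argument \cite{Tao}, which was applied to sets such as ours by Tao and Ter\"av\"ainen \cite{TT}.

Put $\rho=\varrho(1/\theta)\le\varrho(1.96)<1/3$, $\gamma=\min(\theta,0.24)$ and $\mu=\log(25/24)$. Let $s(n)$ be the indicator function of the $x^\theta$-smooth numbers, and let $t(n)$ count the primes $p\mid n$ in $(x^{0.96\gamma},x^\gamma]$. Choose $n\in[x/\log x,x]$ with probability proportional to $1/n$. Along a subsequence of our $x$, the joint law of the bounded variables $s(n+i),t(n+i)$ $(i\in\Z)$ and the residues of $n$ converges. Call the limiting variables $s_i$, $t_i$ and $N\in\widehat\Z$; in this section $\E$ refers to their law. Here $N$ is uniform, and the law is invariant under shifting the indices and $N$ together. Put $T_i=t_i-\mu$, which has mean zero. We record five properties.

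\begin{itemize}
\item[(a)] Almost surely, if $s_0=1$ then some $a\in\cA$ has $s_{a'-a}=1$ for all $a'\in\cA$. This follows from (S2).
\item[(b)] The $s_i$ are pairwise independent with mean $\rho$, by Lemma \ref{tera}.
\item[(c)] $\E\,t_0s_0\ge1.79\mu\rho$. Indeed $0.96\gamma/\theta\ge0.45$, so the left side is at least $\mu\varrho(1/\theta-0.45)$. By log-concavity, $\varrho(1/\theta-0.45)/\rho\ge\varrho(1.51)/\varrho(1.96)>1.79$.
\item[(d)] $\E\,T_{i_1}T_{i_2}T_{i_3}T_{i_4}=0$ if some index occurs exactly once. This follows from the Chinese Remainder Theorem, since the moduli that occur are at most $x^{0.96}$.
\item[(e)] $\E\,T_0s_hs_{h'}=\ell\,\E\,\one_{\ell\mid N}T_0s_{\ell h}s_{\ell h'}$ for each prime $\ell$. This is because the averaging is logarithmic, and $s(\ell n)=s(n)$, $t(\ell n)=t(n)$ for large $x$.
\end{itemize}

\begin{lemma}\label{three}
If $h,h'$ are non-zero integers, possibly equal, then $\E\,T_0s_hs_{h'}=0$.
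\end{lemma}

\begin{proof}
Put $K=1+\max(|h|,|h'|)$. For a large integer $H$, let $Y=(s_i,t_i)_{-KH<i\le KH}$, and write $H\,\mathfrak h(H)$ for its entropy. Let $R$ list the residues of $N$ modulo the primes $\ell\in(H/2,H]$, and let $P$ be the number of these primes. Let $I_H$ be the mutual information of $Y$ and $R$.

The entropy of $R$ is $O(H)$. Conditioning $J$ consecutive blocks on $R$ and using shift invariance, we get
\[
\mathfrak h(JH)\le\mathfrak h(H)-I_H/H+O(1/J).
\]
Along the sequence $H_{i+1}=i^2H_i$, the sum $\sum I_{H_i}/H_i$ therefore converges, while $\sum1/\log H_i$ diverges. So $I_H=o(P)$ along some sequence of $H$, to which we restrict ourselves.

Put
\[
Z_\ell=\frac1H\sum_{i=1}^H(\ell\one_{\ell\mid N+i}-1)T_is_{i+\ell h}s_{i+\ell h'} .
\]
If $R$ were independent of $Y$, then given $Y$ the $Z_\ell$ would be independent, bounded and of mean zero. By Hoeffding's lemma and the variational inequality for relative entropy, it follows that $\xi\,\E\sum_\ell Z_\ell\le I_H+O(\xi^2P)$ for every real $\xi$. Hence $\E\sum_\ell Z_\ell=o(P)$. By (e), shift invariance and the prime number theorem,
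\[
\E\,T_0s_hs_{h'}=\E\,\frac2{H^2}\sum_{H/2<d\le H}\Lambda(d)\sum_{i=1}^HT_is_{i+dh}s_{i+dh'}+o(1).
\]

Let $W\le\log H$ be a product of initial primes that tends slowly to infinity. Green and Tao \cite[Theorem 7.2]{GT} showed that $\frac{\varphi(W)}W\Lambda(Wn+b)-1$ has Gowers $U^3$ norm $o(1)$ on initial intervals of length $\asymp H/W$, uniformly for $1\le b\le W$ coprime to $W$. Split $i$ and $d$ into classes modulo $W$, and remove the three bounded factors by Cauchy--Schwarz (the generalised von Neumann inequality). This shows that $\Lambda(d)$ may be replaced by $\frac W{\varphi(W)}\one_{(d,W)=1}$ with error $o(1)$.

On $(H/2,H]$ the new weight is a superposition of phases $e(\zeta d)$ of total mass $O(W\log H)$. Each phase can be absorbed into $T$ and the first $s$, as $d=((i+dh)-i)/h$. Restrict $T$ to $[1,H]$ and $s$ to $(-KH,KH]$. The sum over all $(i,d)\in\Z^2$ is then the average of a product of three Fourier transforms over the group $\{h\xi_1+h'\xi_2=0\}\subset(\mathbb R/\Z)^2$. Both coordinates are uniformly distributed on this group, so by Parseval the sum is $O(H\|\widehat T\|_\infty)$, where $\widehat T(\xi)=\sum_{i=1}^HT_ie(i\xi)$. By Cauchy--Schwarz and (d),
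\[
\E\|\widehat T\|_\infty^4\le2H\,\E\int_0^1|\widehat T|^4\ll H^3 .
\]
Altogether $\E\,T_0s_hs_{h'}\ll H^{-1/4}\log^2H+o(1)$, and the lemma follows.
\end{proof}

By (a) and (b) we have $\rho\le k\rho^2$, so $k\ge4$. Put $\Gamma=(k-1)(1-\rho)+\rho$ and
\[
Q_a=\frac1{\Gamma^2}\Big(\rho+\sum_{a'\in\cA\setminus\{a\}}(s_{a'-a}-\rho)\Big)^2 .
\]
By (a), $s_0\le\sum_aQ_a$. By (b), $\E\,Q_a=\rho/\Gamma$. By Lemma \ref{three}, $\E\,t_0Q_a=\mu\,\E\,Q_a$. Hence
\[
\E\,t_0s_0\le\frac{k\mu\rho}\Gamma\le\frac{4\mu\rho}{3-2\rho}<\frac{12}7\mu\rho ,
\]
contradicting (c). \qed

\section{Proof of Proposition \ref{sparse}, very smooth numbers}\label{sec:sparse}

Suppose that $\liminf\log f(n)/\log n=0$. If $f$ is bounded, then $\cS_f$ agrees eventually with the set of integers composed of finitely many given primes, and this has no decomposition \cite[Theorem 2.3]{EH}. So assume that $f\to\infty$.

Take $X\to\infty$ with $f(X)=X^{o(1)}$, and apply the pigeonhole principle to $\log\log f$ on $[\sqrt X,X]$. This gives $x\to\infty$ such that
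\[
y:=f(2x)=x^{o(1)},\qquad y':=f(x/2)=y^{1-O(\log\log x/\log x)} .
\]
Let $A=\cA\cap[1,x]$ and $B=\cB\cap[1,x]$. All sums $a+b$ are $y$-smooth, and they include every $y'$-smooth number in $[x/2,x]$. By symmetry we may assume, along a subsequence, that $k=\#A\le\#B$.

Choose intervals $[M,2M]$ and $[N,2N]$, with $M,N\ge1$, containing $\gg k/\log x$ elements of $A$ and of $B$ respectively. For these subsets we have $2\PP(d\mid a+b)\le\PP(d\mid a-a')+\PP(d\mid b-b')$. Sum this with weight $\Lambda(d)$ over the powers $d\le2x$ of primes up to $y$. By Lemma \ref{larger},
\[
2\log(M+N)\le\log MN+O\big((y\log^2x)/k\big).
\]
Since $(M+N)^2\ge4MN$, we conclude that $k\ll y\log^2x$.

\emph{The case $y\le\sqrt{\log x}$.} Here we use $S$-units, as in \cite{GHS1}. Fix distinct $a_1,a_2\in A$. Each $b\in B$ gives a representation of $a_1-a_2$ as a difference of two $y$-smooth numbers. By Evertse's theorem \cite{Ev} there are at most $\exp(O(\pi(y)))$ such representations. On the other hand, every odd $y'$-smooth number up to $x$ can be moved into $[x/2,x]$ by a power of $2$. So
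\[
\big(\tfrac12\sqrt{\log x}\big)^{\pi(y')-1}\le k\#B\ll\exp(O(\pi(y)))\log^3x .
\]
This is false, because $y'\sim y\to\infty$.

\emph{The case $y>\sqrt{\log x}$.} Now $k\le y^6$. For $\ell\in\{2,3\}$ let $q_\ell$ be the least power of $\ell$ above $\sqrt x$. We can choose $\ell$ so that no class modulo $q_\ell$ contains more than $2k/3$ elements of $A$. This is clear if $\cA$ is finite. Otherwise $k\ge6$, and failure for both primes would give two elements of $A$ congruent modulo $q_2q_3>x$.

Let $q$ be a power of $\ell$ with $L=x/q\in[y^{30},3y^{30}]$, so that $q_\ell\mid q$. There are $\gg L$ integers $m\in[L/2,L]$ that are $y'$-smooth, and each has $qm\in A+B$. Hence there are $a\in A$ and a set $E$ of $\gg L/k$ such $m$ with $qm-a\in B$. Put
\[
H=\{a'-a:a'\in A,\ q_\ell\nmid a'-a\},
\]
so that $\#H\ge k/3$. Delete from $E$ the $m$ with $qm-a<q$, if there is one. Also delete each $m$ for which some $qm+h$, $h\in H$, is divisible by a prime power $p^i>\sqrt L$ with $p\le y$ and $p\ne\ell$. We have deleted $O(ky\sqrt L)=o(L/k)$ elements.

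Every remaining $qm+h$ is $y$-smooth and at least $x^{1-o(1)}$, and the power of $\ell$ dividing it is at most $\sqrt x$. Averaging, and using \eqref{cs} for $d$ coprime to $\ell$, we get
\[
\big(\tfrac12-o(1)\big)\log x\le\log L+\sum_{d\le\sqrt L}\Lambda(d)\sqrt{\Delta(H;d)\Delta(E;d)} .
\]
By Lemma \ref{larger}, the terms $d\le k\log x$ contribute $O(\sqrt{\log x\log L})$. For the other terms we have
\[
\sum_{k\log x<d\le\sqrt L}\frac{\Lambda(d)}d\Delta(H;d)\ll\frac{\log L}k,\qquad
\sum_{d\le\sqrt L}\Lambda(d)\,d\,\Delta(E;d)\ll k\log L .
\]
The second bound follows from Lemma \ref{large}, since each reduced fraction occurs with total weight at most $\log L$. These terms therefore contribute $O(\log L)$. As $\log L=o(\log x)$, we have a contradiction. \qed

\end{document}
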